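\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\Free}{Free}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A short proof of Marks's lemma on free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for arbitrary countable groups, of the main lemma of
Marks's determinacy approach to Borel combinatorics. The game has no side
conditions, and one explicit Borel set takes care of all points with
nontrivial stabilizer.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ whose vertices form a standard Borel space is a \define{Borel
graph} if adjacency is a Borel relation. Its \define{Borel chromatic number}
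$\chi_B(G)$ is the least number of colors in a proper coloring by a Borel
function. Kechris, Solecki, and Todorcevic~\cite{KST} proved that
$\chi_B(G)\leq n+1$ when all degrees are at most $n$. Marks~\cite{M} showed
that acyclic graphs can attain this bound, and also settled the corresponding
problems for edge colorings and perfect matchings. He derived these results
from one statement about shift actions.

For a countable group $\Gamma$ and a countable discrete set $K$, give
$K^\Gamma$ the product topology and the \define{left shift action}
$(\alpha\cdot y)(\beta)=y(\alpha^{-1}\beta)$. The \define{free part}
$\Free(K^\Gamma)$ is the invariant Borel set of points with trivial
stabilizer. A map is \define{$\Gamma$-equivariant} if it commutes with the
action of $\Gamma$. Our purpose is to give a simpler proof of the following
theorem (see Lemma~\ref{main}).

\begin{thm}[Marks {\cite[Lemma 2.1]{M}}]\label{marks}
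For all countable groups $\Gamma$ and $\Delta$ and every Borel set
$A\subseteq\Free(\N^{\Gamma*\Delta})$, there exists either
\begin{enumerate}
\item a continuous $\Gamma$-equivariant injection $\Free(\N^\Gamma)\to A$, or
\item a continuous $\Delta$-equivariant injection
$\Free(\N^\Delta)\to\Free(\N^{\Gamma*\Delta})\setminus A$.
\end{enumerate}
\end{thm}

A \define{marked group} $\Gamma$ comes with a chosen set of nonidentity
generators. Joining each $x\in\Free(\N^\Gamma)$ to its translates by the
generators and their inverses gives a Borel graph $G(\Gamma,\N)$. The
principal consequence of Theorem~\ref{marks} is the following inequality (see
Theorem~\ref{chrom}).

\begin{thm}[Marks {\cite[Theorem 1.2]{M}}]\label{chrom_intro}
For finitely generated marked groups $\Gamma$ and $\Delta$,
\[\chi_B(G(\Gamma*\Delta,\N))\geq
\chi_B(G(\Gamma,\N))+\chi_B(G(\Delta,\N))-1.\]
\end{thm}

Marks proves Theorem~\ref{marks} by letting two players label the elements of
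$\Gamma*\Delta$, and playing a winning strategy against translates of itself.
We keep this idea. The appeal to Borel determinacy cannot be removed, since
over a weak base theory Theorem~\ref{marks} is equivalent to
it~\cite[Theorem 1.3]{M2}. What can be removed is most of the work of making
the outcome free. In \cite{M} this work has four parts:
\begin{itemize}
\item an intermediate space $Y$, whose points are fixed by no nonidentity
element of a conjugate of $\Gamma$ or $\Delta$;
\item a system of tie-breaking rules that decides the game when the outcome is
outside $Y$;
\item an induction over the turns of the game, showing that the combined plays
land in $Y$;
\item a partition lemma for non-independent equivalence relations
\cite[Lemma 2.3]{M}, used on the non-free points of $Y$. It is proved by an
infinite sequence of extensions, using a coloring lemma of Kechris and
Miller~\cite[Lemma 7.3]{KM} and the Feldman--Moore theorem.
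\end{itemize}

We replace all four by Lemma~\ref{nonfree}. The point is that a Borel set of
non-free points need only be correct on those orbits of $\Gamma$ or $\Delta$
on which that factor acts freely. With this weaker requirement there is no
need to distinguish between kinds of stabilizers, and a suitable set can be
written down directly: follow a word that fixes a point until the first
repetition, and resolve overlaps by taking the least index. The game then has
no rules besides its payoff set, and the equivariant map is given by a single
recursion. Borel determinacy is the only substantial result we quote in the
proof.

There are several related arguments. Marks's note~\cite{Mnote}, presented in
detail by Pikhurko~\cite[Section 6]{P}, shortens the proof for the single
application to colorings of $(\Z/2\Z)^{*n}$. It uses a restricted space of
labelings, followed by a further step to pass to the acyclic part. Brandt,
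Chang, Greb\'ik, Grunau, Rozho\v{n}, and Vidny\'anszky~\cite{B} avoid non-free
points for regular trees by taking labels in an acyclic Borel graph. They must
then know that the set of initial labels from which a player wins has the
Baire property. Neither argument is a proof of Theorem~\ref{marks} or
\ref{chrom_intro} for general groups.

Some ingredients below are borrowed. A game without side conditions is used in
\cite{M2} for the whole shift over the alphabet $2^\N$. Adding non-free points
to the payoff set is an idea from \cite{M}. Choosing a neighborhood with
disjoint translates and then a least index is a standard device for countable
Borel colorings, as in \cite{KST,KM}. Our contribution is the statement and
direct proof of Lemma~\ref{nonfree}, and the resulting short route to
Theorem~\ref{marks}.

\subsection{Notation and conventions}

Throughout, $\Gamma$ and $\Delta$ are countable groups, possibly finite, and
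$e$ is the identity. A \define{free $\Gamma$-orbit} is an orbit of $\Gamma$ on
which $\Gamma$ acts freely. Note that such an orbit in $K^{\Gamma*\Delta}$
need not lie in $\Free(K^{\Gamma*\Delta})$.

We use Martin's theorem~\cite{Martin} in the following form (see
\cite[Theorem 20.5]{K}): in a two-player game of perfect information and
length $\omega$, with moves from a countable set and a Borel payoff set, one
player has a winning strategy. Inserting dummy moves shows that this also
covers finite games, and games in which the players move in a fixed order that
is not alternating.

\section{The main lemma}

Fix a nonempty countable set $K$, and put
\[X=K^{\Gamma*\Delta},\qquad \NF=X\setminus\Free(X).\]
Every $\alpha\neq e$ in $\Gamma*\Delta$ has a unique expression as a
\define{reduced word}, that is, a product of nonidentity letters taken
alternately from the two factors. As in \cite{M}, we call $\alpha$ a
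\define{$\Gamma$-word} or a \define{$\Delta$-word} according to the factor
containing its leftmost letter.

We prove the following form of the theorem.

\begin{lemma}[Main Lemma]\label{main}
For every Borel $A\subseteq\Free(X)$ there are a partition $K=S\sqcup T$ and
continuous injections
\[f\colon\Free(S^\Gamma)\to A,\qquad
g\colon\Free(T^\Delta)\to\Free(X)\setminus A\]
such that $f$ is $\Gamma$-equivariant and $g$ is $\Delta$-equivariant.
\end{lemma}

When $K=\N$, one of $S$ and $T$ is infinite. Identifying that set with $\N$
gives Theorem~\ref{marks}. When $|K|=m+n-1$, we have $|S|\geq n$ or
$|T|\geq m$, which gives the finite alphabet version~\cite[Lemma 3.12]{M}.

The proof uses one auxiliary fact, which we establish immediately afterwards.

\begin{lemma}\label{nonfree}
There is a Borel set $D\subseteq\NF$ that contains no free $\Gamma$-orbit and
meets every free $\Delta$-orbit contained in $\NF$.
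\end{lemma}

\begin{proof}[Proof of Lemma~\ref{main}]
List $\Gamma*\Delta$ without repetition as $w_0=e,w_1,w_2,\dots$ so that
deleting the leftmost letter of a word always gives an earlier word. (Go
through any listing, and for each word append those of its suffixes that are
not yet listed, shortest first.)

For $k\in K$, consider the following game, which builds a point $y\in X$. We
start with $y(e)=k$. At step $n\geq1$ the value $y(w_n)$ is chosen by player I
if $w_n$ is a $\Gamma$-word, and by player II if it is a $\Delta$-word. Player
II wins exactly when $y\in A\cup D$. Let $S$ be the set of $k$ for which II
has a winning strategy, and let $T=K\setminus S$. By Borel determinacy, I has
a winning strategy for each $k\in T$.

Fix a winning strategy for II for each $k\in S$, defined at all positions
where II is to move. Since a position records its initial value $k$, we may
regard these strategies as one function $\sigma$. Given $x\in S^\Gamma$, let
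$f(x)$ be the unique $y\in X$ such that for all $\gamma\in\Gamma$ and all
$\Delta$-words $w_n$,
\begin{equation}\label{rec}
y(\gamma)=x(\gamma),\qquad
y(\gamma w_n)=\sigma\bigl(y(\gamma w_0),\dots,y(\gamma w_{n-1})\bigr).
\end{equation}
To see that this is a valid recursion, write each $\alpha\in\Gamma*\Delta$
uniquely as $\gamma w_n$, where $\gamma\in\Gamma$ and $w_n$ is $e$ or a
$\Delta$-word, and call $n$ the rank of $\alpha$. By our choice of listing,
$\gamma w_j$ has rank at most $j$ for all $\gamma\in\Gamma$ and all $j$. So
\eqref{rec} determines each value of positive rank from finitely many values
of smaller rank.

It follows that each coordinate of $f(x)$ depends on finitely many coordinates
of $x$, so $f$ is continuous. It is injective because $f(x)$ extends $x$. If
$(x,y)$ satisfies \eqref{rec}, then so does $(\gamma\cdot x,\gamma\cdot y)$
for each $\gamma\in\Gamma$, so $f$ is $\Gamma$-equivariant by uniqueness.
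Taking $\gamma=e$ in \eqref{rec} shows that $f(x)$ is a play in which II
follows $\sigma$. Hence $f(x)\in A\cup D$. The same construction with the
strategies of I, and with the two factors exchanged, gives a continuous
$\Delta$-equivariant injection $g\colon T^\Delta\to X\setminus(A\cup D)$.

Now let $x\in\Free(S^\Gamma)$. Since $f$ is an equivariant injection,
$\Gamma\cdot f(x)$ is a free $\Gamma$-orbit inside $A\cup D$. It is not
contained in $D$, so it meets $A\subseteq\Free(X)$. Thus $f(x)\in\Free(X)$,
and therefore $f(x)\in A$. Similarly, if $x\in\Free(T^\Delta)$, then
$\Delta\cdot g(x)$ is a free $\Delta$-orbit that misses $D$, so it is not
contained in $\NF$. Thus $g(x)\in\Free(X)\setminus A$. The restrictions of $f$
and $g$ to the free parts are the required maps.
\end{proof}

It remains to construct $D$.

\begin{proof}[Proof of Lemma~\ref{nonfree}]
Fix a countable basis for $X$. Given a reduced word $s_m\cdots s_1$ with
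$m\geq1$, write $\alpha_0=e$ and $\alpha_j=s_j\cdots s_1$. A \define{lasso} is
such a word together with a basic open set $U$ for which
$\alpha_0\cdot U,\dots,\alpha_{m-1}\cdot U$ are pairwise disjoint. To a lasso
we associate the Borel sets
\begin{gather*}
Z=\{y\in U:\alpha_m\cdot y=\alpha_i\cdot y\text{ for some }i<m\},\\
P=\bigcup_{j<m,\ s_{j+1}\in\Gamma}\alpha_j\cdot Z,\qquad
Q=\bigcup_{j<m,\ s_{j+1}\in\Delta}\alpha_j\cdot Z.
\end{gather*}
The sets $P$ and $Q$ are disjoint by the condition on $U$. They lie in $\NF$
because $\alpha_m\neq\alpha_i$ for $i<m$. We need two further facts.

\smallskip
(a) \emph{Every $y\in\NF$ lies in $P\cup Q$ for some lasso.}
Take a nonempty reduced word $s_\ell\cdots s_1$ fixing $y$, and let
$m\leq\ell$ be least such that $\alpha_m\cdot y=\alpha_i\cdot y$ for some
$i<m$. The points $\alpha_0\cdot y,\dots,\alpha_{m-1}\cdot y$ are distinct, so
$s_m\cdots s_1$ forms a lasso with any small enough basic neighborhood $U$ of
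$y$. For this lasso, $y\in Z\subseteq P\cup Q$.

\smallskip
(b) \emph{A free $\Gamma$-orbit that meets $P$ also meets $Q$, and a free
$\Delta$-orbit that meets $Q$ also meets $P$.}
By symmetry it suffices to treat a free $\Gamma$-orbit $O$ that meets $P$.
Choose $y\in Z$ and $j<m$ with $s_{j+1}\in\Gamma$ and $\alpha_j\cdot y\in O$,
with $j$ as small as possible. The point $z=\alpha_{j+1}\cdot y$ lies in $O$,
and $z\neq\alpha_j\cdot y$ because $O$ is free. If $j+1<m$, then
$s_{j+2}\in\Delta$, so $z\in Q$. If $j+1=m$, then $z=\alpha_i\cdot y$ for some
$i\leq j$, and $i\neq j$. The minimality of $j$ gives $s_{i+1}\in\Delta$, so
again $z\in Q$.

\smallskip
There are countably many lassos. Enumerate their pairs as $(P_n,Q_n)$, and set
\[D=\bigcup_n\Bigl(P_n\setminus\bigcup_{i<n}(P_i\cup Q_i)\Bigr).\]
Let $O\subseteq\NF$ be a free $\Gamma$-orbit or a free $\Delta$-orbit. By (a)
there is a least $n$ such that $O$ meets $P_n\cup Q_n$. For this $n$ we have
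$O\cap P_n\subseteq D$ and $O\cap Q_n\cap D=\emptyset$. If $O$ is a free
$\Gamma$-orbit, then it meets $Q_n$ by (b), so it is not contained in $D$. If
$O$ is a free $\Delta$-orbit, then it meets $P_n$ by (b), so it meets $D$.
\end{proof}

\section{Applications to colorings and matchings}

For completeness we recall how the main applications follow. The deductions in
this section are due to Marks~\cite[Section 3]{M}.

\begin{thm}\label{chrom}
Let $\Gamma$ and $\Delta$ be finitely generated marked groups, and put
$p=\chi_B(G(\Gamma,\N))$ and $q=\chi_B(G(\Delta,\N))$. Then
$\chi_B(G(\Gamma*\Delta,\N))\geq p+q-1$, where $\Gamma*\Delta$ is marked by
the union of the two generating sets.
\end{thm}

\begin{proof}
The degree bound of \cite{KST} shows that $p$ and $q$ are finite. Suppose that
$c$ is a Borel coloring of $G(\Gamma*\Delta,\N)$ with $p+q-2$ colors, and
apply Theorem~\ref{marks} to the set of points receiving one of the first
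$p-1$ colors. The resulting equivariant map preserves adjacency. Composing it
with $c$ gives a Borel coloring of $G(\Gamma,\N)$ with $p-1$ colors, or of
$G(\Delta,\N)$ with $q-1$ colors. Neither exists.
\end{proof}

Since $\chi_B(G(\Z/2\Z,\N))=2$, induction and the degree bound show that the
acyclic $n$-regular graph $G((\Z/2\Z)^{*n},\N)$ has Borel chromatic number
exactly $n+1$.

The next result is the nonexistence of Borel disjoint complete
sections~\cite[Theorem 1.6]{M}.

\begin{thm}\label{sections}
Every Borel set $A\subseteq\Free(\N^{\Gamma*\Delta})$ contains a
$\Gamma$-orbit or is disjoint from some $\Delta$-orbit in
$\Free(\N^{\Gamma*\Delta})$.
\end{thm}

\begin{proof}
Take the image of any one orbit under the map given by Theorem~\ref{marks}.
\end{proof}

\begin{thm}\label{edges}
For each $n\geq2$ there is an acyclic $n$-regular Borel graph with a Borel
bipartition that has neither a Borel perfect matching nor a Borel edge
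coloring with $2n-2$ colors.
\end{thm}

\begin{proof}
Let $\Gamma$ and $\Delta$ be copies of $\Z/n\Z$. The vertices are the
$\Gamma$-orbits and the $\Delta$-orbits in $\Free(\N^{\Gamma*\Delta})$, and
each point serves as an edge joining its two orbits. This graph is
$n$-regular, and it is acyclic because no nonempty reduced word fixes a point.
By Theorem~\ref{sections}, any Borel set of edges contains either all or none
of the edges at some vertex. A perfect matching does not have this property.
Neither does the set of edges receiving the first $n-1$ colors of a proper
edge coloring with $2n-2$ colors.
\end{proof}

The intermediate chromatic and edge chromatic numbers in
\cite[Theorems 1.3 and 1.4]{M} are obtained there from these extremal examples
by deleting edges and attaching trees.

\end{document}
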